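\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spz}{\operatorname{sp}}
\newcommand{\uO}{\underline{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\title[Tadpole matching for arbitrary weak coupling limits]
{Tadpole Matching for Arbitrary Weak Coupling Limits:\\
An Inequality and a Semi-Stability Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tadpole matching condition is a relation between Chern classes which equates the D3 charge of an elliptic fibration with that of its orientifold limit in the absence of fluxes. It has so far been tested one model at a time. We study it for any crepant resolution of a Weierstrass model over a smooth projective base, and for any weak coupling limit with a smooth orientifold plane. We prove that in codimension two the type IIB side always exceeds the F-theory side by an effective cycle. When the branes are locally smooth or of Whitney type, the relation holds in all codimensions if and only if this cycle is zero. This happens exactly when the degeneration is locally semi-stable and the branes obey a parity rule. As an application, we decide the condition for all nine monomial limits of the rank one model Q$_7(\LL,\sS)$. Under an ampleness assumption, exactly two of them satisfy it.
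\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary}

In his memoirs on compact analytic surfaces, Kodaira finds that the Euler characteristic of a relatively minimal elliptic surface is the degree of its discriminant \cite{Kodaira}. This number does not see how the singular fibers collide. Over a base of higher dimension the collisions matter, and string theory has proposed a substitute for Kodaira's formula. In Sen's weak coupling limit \cite{Sen}, an elliptic fibration $\varphi:Y\to B$ degenerates so that its $j$-invariant becomes infinite. What remains is a double cover $\rho:X\to B$, its ramification divisor $O$ (the orientifold plane), and a divisor $D\subset X$ (the D7-branes). Comparing the D3 charges of the two descriptions leads to the \emph{tadpole matching condition}
\begin{equation}\label{TM}
2\varphi_*c(Y)=4\rho_*c(O)+\rho_*c^\infty(D),
\end{equation}
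where $c^\infty(D)$ is the Chern class of the normalized branes, corrected at their pinch points.

The relation was established for the generic limit of a smooth Weierstrass model in \cite{CDE,AE1}, and for particular limits of the E$_6$, E$_7$ and D$_5$ fibrations in \cite{AE2,EFY}. It is also known to fail for some limits \cite{AE2,CCVG}. Esole, Kang and Yau proved it for one limit of their model Q$_7(\LL,\sS)$ with Mordell--Weil rank one, and left open whether any other limit of that model satisfies it \cite{EKY}. Fullwood then derived the known identities from Verdier specialization, computing the specialization separately in each model \cite{Fullwood}; see also \cite{FW1}. For models with non-Abelian gauge groups, see \cite{KMW,MV,FW2}. To our knowledge, no general statement says when \eqref{TM} is true.

The aim of this paper is to give such a statement. We do not prescribe the equation of the fibration, its gauge group, its Mordell--Weil group, or the dependence of its coefficients on the deformation parameter. The base has any dimension $d\geq2$, and the Calabi--Yau condition is not imposed. We find that the failure of \eqref{TM} has a definite sign in codimension two. For the usual types of branes, nothing further can go wrong in higher codimension.

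The proof builds on several known ideas. Verdier specialization was brought to this problem in \cite{AE1,Fullwood}, and the blow-up that exhibits the limit as a conic bundle is due to Clingher, Donagi and Wijnholt \cite{CDW}; see also \cite{DKW}. The link between brane recombination and a mismatch of charges was explained in examples in \cite{CDE}. Our treatment of families of branes is in the spirit of Teissier's work on simultaneous normalization \cite{Teissier}, and resolving a singularity by factorizing a discriminant is classical \cite{Katz}.

\subsection{Structure of the paper}
The rest of this introduction fixes the definitions and states the results. In section \ref{sec.conic} we compute the Euler characteristics of the fibers of a resolved conic bundle. In section \ref{sec.local} we show that every weak coupling limit is described, near its singular points, by a family of conic bundles. The two general theorems are proved in section \ref{sec.proof}. Section \ref{sec.Q7} treats the Q$_7(\LL,\sS)$ model, and section \ref{sec.concl} contains our conclusions.

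\subsection{Basic notions and conventions}
We work over $\mathbb{C}$. The base $B$ is a smooth connected projective variety of dimension $d\geq 2$, endowed with a line bundle $\LL$. Chern classes are taken in $H_*(B,\mathbb{Z})$ after pushforward. For a singular variety, $c$ denotes the Chern--Schwartz--MacPherson class. A \emph{branch} of a divisor is a local analytic irreducible component.

\subsubsection{Specialization}
MacPherson's transformation $c_*$ takes constructible functions to homology classes, commutes with proper pushforward, and sends $\one_V$ to $c(V)$ \cite{MacPherson}. Let $t$ be a holomorphic function on a complex space and $\alpha$ a constructible function. For a point $p$ with $t(p)=0$, the \emph{specialization} $\spz(\alpha)(p)$ is the Euler characteristic, weighted by $\alpha$, of the Milnor fiber of $t$ at $p$. It depends only on the analytic germ at $p$ and on the values of $\alpha$ on $t\neq0$. It commutes with proper pushforward and is unchanged by a base change $t\mapsto t^k$. On the product of $B$ with a curve, Verdier's theorem gives
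\begin{equation}\label{Verdier}
c_*(\spz\alpha)=c_*(\alpha|_{B\times\{t\}})
\end{equation}
for small $t\neq0$ \cite{Verdier}.

\subsubsection{Weak coupling limits}
Let $T$ be a smooth affine curve with a function $t$ that has a single, simple zero. We allow ourselves to shrink $T$ and to make finite base changes. A \emph{weak coupling limit} is a family of Weierstrass models
\begin{equation}\label{W}
\cW:\quad y^2=x^3+b_2x^2+2b_4x+b_6,\qquad (b_2,b_4,b_6)|_{t=0}=(h,0,0),\quad h\neq0,
\end{equation}
together with a crepant resolution $\cY$ of the part of $\cW$ over $t\neq0$. Here $b_i$ is a section of $\LL^i$ on $B\times T$, and the discriminant $\Delta$ is not identically zero. After shrinking $T$, the variety $\cY$ is smooth over $t\ne0$. We write $\varphi:Y\to B$ for any of its fibers.

Every algebraic family $y^2=x^3+fx+g$ with $j\to\infty$ takes the form \eqref{W}. Indeed, after a base change and a rescaling, $(f,g)$ has a nonzero limit with $4f^3+27g^2=0$. This limit is $(-h^2/3,\,2h^3/27)$ for a section $h$ of $\LL^2$, and it remains to shift $x$ by $h/3$.

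\emph{Throughout the paper we assume that the divisor $\uO:h=0$ is smooth.} The double cover $\rho:X\to B$ given by $\xi^2=h$ is then smooth. We denote its involution by $\sigma$, and $O$ is the divisor $\xi=0$. By Lemma \ref{lem.normal} below, we can arrange that
\begin{equation}\label{normal}
b_4=t^\ell\eta,\qquad b_6=t^{2\ell}\psi,\qquad G:=(\eta^2-h\psi)|_{t=0}\neq0,
\end{equation}
for an integer $\ell>0$. Then $\Delta\propto t^{2\ell}(h^2G+\cdots)$, where the dots vanish at $t=0$. The \emph{brane} $D=\sum m_kD_k$ is the divisor of $\rho^*G$ on $X$.

\subsubsection{Types of branes}
A \emph{Whitney equation} at $p\in\uO$ is a function $\eta_w^2-h\psi_w$, where $h,\eta_w,\psi_w$ are part of a coordinate system centered at $p$. Its zero set in $X$ is a Whitney umbrella, pinched along $\xi=\eta_w=\psi_w=0$. For a function $f$ on $X$ we put $N(f)=f\cdot\sigma^*f$.
\begin{itemize}
\item $D$ is \emph{tame} if at each point all its branches are smooth, except for at most one branch, of multiplicity one, which is given by a Whitney equation.
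\item $D$ is \emph{standard} if near each point of $B$ we have, up to a unit,
\begin{equation}\label{standard}
G=G_w\,N(f_1)\cdots N(f_k),
\end{equation}
where $G_w$ is $1$ or a Whitney equation, and each $f_i$ defines a smooth divisor of $X$.
\end{itemize}
A standard brane is tame. The extra requirement is a parity rule: a smooth $\sigma$-invariant branch transverse to $O$ must have even multiplicity. No transversality is asked of the $f_i$, and they may repeat. Standard branes therefore include Whitney branes and arbitrary intersections of $U(n)$, $Sp(n)$ and $SO(2n)$ stacks.

If $D$ is tame, we let $P\subset X$ be its pinch locus, which is smooth of codimension three. Otherwise we put $P=\emptyset$. With $\nu_k:\overline{D}_k\to X$ the normalization of $D_k$, we follow \cite{CDE,AE1} and set
\[
c^\infty(D)=\sum_k m_k\,\nu_{k*}c(\overline{D}_k)-c(P).
\]

\subsection{The tadpole inequality}
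Our first result requires no assumption on the brane.

\begin{theorem}[Tadpole inequality]\label{thm.ineq}
For every weak coupling limit there is an effective cycle $R$ of codimension two in $B$ such that
\[
2\varphi_*c(Y)-4\rho_*c(O)-\rho_*c^\infty(D)=-[R]+(\text{terms of codimension at least three}).
\]
In particular, if $B$ is a surface, then
\[
2\chi(Y)\leq4\chi(O)+\sum_km_k\chi(\overline{D}_k),
\]
with equality if and only if $R=0$.
\end{theorem}

We call $R$ the \emph{recombination cycle}. Its multiplicities are given by equation \eqref{local} below.

\subsection{Tadpole matching and semi-stability}
In the coordinates $r=x/t^\ell$ and $v=y/t^\ell$, the limit becomes
\begin{equation}\label{U}
\cU:\quad v^2=t^\ell r^3+b_2r^2+2\eta r+\psi .
\end{equation}
We say that the limit is \emph{locally semi-stable} if every point of $B$ has an analytic neighborhood over which, after a base change, $\cU$ has a crepant resolution that is smooth over the $t$-disk. As we recall in section \ref{sec.CDW}, such a resolution completes to a semi-stable degeneration whose central fiber is a fibration of curves of type I$_{2\ell}$.

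\begin{theorem}[Criterion for tadpole matching]\label{thm.main}
For a weak coupling limit with a tame brane, the following are equivalent.
\begin{enumerate}
\item The tadpole matching condition \eqref{TM} holds for the total Chern classes.
\item It holds in codimension two, that is, $R=0$.
\item It holds point by point, as an identity of constructible functions:
\[
2\spz(\varphi_*\one_\cY)=\rho_*\Big(4\cdot\one_O+\sum_km_k\nu_{k*}\one_{\overline{D}_k}-\one_P\Big).
\]
\item The brane is standard and the limit is locally semi-stable.
\end{enumerate}
\end{theorem}

Since $R$ is effective, condition (2) is the vanishing of a single number, the degree of $R$ with respect to an ample class. This one number decides the relation in every codimension.

\subsection{The Q$_7(\LL,\sS)$ model}
Scaling the five coefficients of this model by powers of $t$ produces nine types of weak coupling limits. We compute $[R]$ for each of them in Theorem \ref{thm.Q7}. When $\LL$ and $\LL\otimes\sS^{\pm1}$ are ample, exactly two satisfy \eqref{TM}. One is the limit of \cite{EKY}. In the other, the $Sp(1)$ stack is replaced by a brane-image-brane pair.

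\section{Properties of the conic bundle of a brane}\label{sec.conic}

This section is local around a point $p$ of a complex manifold $M$. Let $h$ be a function whose divisor $\uO$ is smooth or empty, and let $\rho:X\to M$ be the cover $\xi^2=h$. To functions $\eta,\psi$ with $G=\eta^2-h\psi\not\equiv0$ we attach
\[
Z=Z(\eta,\psi):\quad v^2=hr^2+2\eta rw+\psi w^2\quad\subset M\times\mathbb{P}^2 .
\]
The divisor $w=0$ is identified with $X$ by $\xi=v/r$, and $Z$ is smooth along it. Because $dh\neq0$ on $\uO$, the singular locus of $Z$ is finite over $G=0$. Hence $Z$ is normal.

For a crepant resolution $\widetilde Z\to Z$, we define its \emph{Euler function} on $M$ by
\[
e(p)=\chi(\widetilde Z_p\setminus X).
\]
We also let $\beta_G$ be the function on $X$ which counts the branches of $\rho^*G=0$ with their multiplicities.

\subsection{Adding brane-image-brane pairs}

\begin{lemma}[Resolution for a standard brane]\label{lem.standard}
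\leavevmode
\begin{enumerate}
\item Near $p$, the pair $(Z,X)$ depends only on $h$ and on the divisor of $G$.
\item Suppose that $G$ has the form \eqref{standard}, and let $Z_w$ be the conic bundle of $G_w$. Blowing up $Z_w$ successively along the subvarieties $\{f_i=0\}\subset X$ gives a crepant resolution of $Z$. Its fibers over $M$ are curves, and
\begin{equation}\label{estandard}
2e=2\cdot\one_{\uO}+\rho_*(\beta_G-\one_P).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rescaling $w$ multiplies $G$ by the square of an arbitrary unit, so consider two pairs $(\eta,\psi)$ and $(\eta',\psi')$ with the same $G$. If $h(p)\neq0$, completing the square turns both equations into $v^2=hr^2-(G/h)w^2$. If $h(p)=0$, then $\eta'\equiv\pm\eta$ modulo $h$, since the local ring of $\uO$ is a domain. A substitution $r\mapsto\pm r+\alpha w$ then makes $\eta=\eta'$, and $\psi$ is determined by $\eta$ and $G$.

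(2) We first add one factor $N(f)=a^2-hc^2$, where $f=a+c\xi$, to an arbitrary $G$. With $u=hr+\eta w$, the equation of $Z$ reads $u^2-hv^2=Gw^2$. Put
\[
r'=ar+cv,\qquad v'=av+cu,\qquad \eta'=a\eta,\qquad \psi'=a^2\psi+c^2G,
\]
and $u'=hr'+\eta'w$. Then
\begin{equation}\label{compose}
u'+\xi v'=f\cdot(u+\xi v),\qquad \eta'^2-h\psi'=G\,N(f).
\end{equation}
Thus $[r:v:w]\mapsto[r':v':w]$ is a birational map $\Phi$ from $Z$ to $Z'=Z(\eta',\psi')$. In the chart $r=1$ its base ideal is $(w,a+cv,av+ch)=(w,f)$. So $\Phi$ becomes a morphism after blowing up $\{f=0\}\subset X$.

The pullback of $X\subset Z'$ is the strict transform of $X$, which maps isomorphically onto $X$. Hence $\Phi$ is an isomorphism over a neighborhood of $X$. On a general fiber, in the chart $w=1$, we have $\xi\,dr/v=d\log(u+\xi v)$. By \eqref{compose}, $\Phi$ preserves $dr/v$. The product of $dr/v$ with a volume form of $M$ generates $K+X$ on $Z$ and on $Z'$. It also does so on the blow-up, because the center is a smooth divisor of $X$. Therefore $\Phi$ is crepant. The next center lies in $X$, where $\Phi$ is an isomorphism, so the construction can be repeated.

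The starting point $Z_w$ is smooth: for $G_w=1$ we take $(\eta,\psi)=(1,0)$, and for a Whitney equation the coefficients are coordinates. Its fibers are double lines over $\rho(P)$, pairs of lines over the rest of $G_w=0$, and smooth conics elsewhere. Each fiber contains $2-\one_{\uO}$ points of $X$. So its Euler function is $\one_{\uO}+\one_{\{G_w=0\}}-\one_{\rho(P)}$, in agreement with \eqref{estandard}. The blow-up along $\{f_i=0\}$ replaces each point of the center by a line. It therefore adds $\rho_*\one_{\{f_i=0\}}=\frac12\rho_*\beta_{N(f_i)}$ to the Euler function.
\end{proof}

\subsection{Counting the components of a fiber}

\begin{lemma}[Bound on the Euler function]\label{lem.count}
Let $G$ be arbitrary, and let $\widetilde Z\to Z$ be a crepant resolution whose fibers over $M$ are curves. Then $e$ is the same for all such resolutions, and
\[
\gamma:=2\cdot\one_{\uO}+\rho_*\beta_G-2e\ \geq\ 0 .
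\]
The function $\gamma$ vanishes outside an analytic subset of codimension two. It is positive at $p$ if $G$ has at $p$ a branch $C\neq\uO$ of odd multiplicity whose preimage in $X$ is irreducible.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde Z\to M$ be the projection. The Gorenstein space $Z$ has a crepant resolution, so its singularities are rational. Since $Z$ is a conic bundle, $R^i\pi_*\mathcal{O}=0$ for $i>0$. Hence $\widetilde Z_p$ is a tree of smooth rational curves, say $n$ of them, and $\chi(\widetilde Z_p)=n+1$. By the exponential sequence, the germ of $\widetilde Z$ along $\widetilde Z_p$ has Picard group $H^2(\widetilde Z_p,\mathbb{Z})=\mathbb{Z}^n$.

We compute this rank in a second way. A line bundle of degree zero on the general fiber has a direct image of rank one. It therefore has a nonzero section, whose divisor is vertical. So the Picard group is rationally generated by $X$ and the vertical prime divisors. Each of the latter dominates a hypersurface of $M$, because the fibers are curves. A vertical divisor is principal exactly when it is pulled back from $M$. If $n_C$ is the number of prime divisors over a branch $C$ of $G=0$, we obtain $n=1+\sum_C(n_C-1)$. Removing the points of $X$ gives
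\begin{equation}\label{count}
e(p)=\one_{\uO}(p)+\sum_C(n_C-1).
\end{equation}
Crepant resolutions are isomorphic in codimension one, so $n_C$ and $e$ do not depend on the resolution.

Let $m$ be the multiplicity of $C$. Near a general point of $C$, the function $G$ is a product of $m$ equal norms, up to a unit. If $C=\uO$ we take $f=\xi$. Otherwise we take for $f$ an equation of $C$ on one sheet of $X$, and $1$ on the other. On a transverse slice $\widetilde Z$ is the minimal resolution, so Lemma \ref{lem.standard} describes the general fiber over $C$. It has $m+1$ components, and $n_C$ is the number of their orbits under the monodromy along $C$. If $C\neq\uO$, the components form a chain whose two ends meet the two sheets of $X$. The monodromy reverses the chain exactly when it exchanges the sheets. This gives the following table.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Branch $C$ & $n_C-1$ & Contribution to $\rho_*\beta_G(p)$\\
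\hline
$C=\uO$ & at most $m$ & $2m$\\
$C\neq\uO$, $\rho^{-1}C$ reducible & $m$ & $2m$\\
$C\neq\uO$, $\rho^{-1}C$ irreducible & $\lfloor m/2\rfloor$ & $m$\\
\hline
\end{tabular}
\end{center}
Together with \eqref{count}, it proves that $\gamma\geq0$, and it proves the last assertion. Outside a subset of codimension two, $G$ is standard and has no pinch point. There $\gamma=0$ by \eqref{estandard}.
\end{proof}

\section{Weak coupling geometry: a local model}\label{sec.local}

\subsection{Normal form}

\begin{lemma}\label{lem.normal}
After a shift of $x$ and a base change, every weak coupling limit satisfies \eqref{normal}.
\end{lemma}

\begin{proof}
Let $\ell=\min(\operatorname{ord}_tb_4,\frac12\operatorname{ord}_tb_6)>0$. Let $\eta_0$ and $\psi_0$ be the coefficients of $t^\ell$ in $b_4$ and of $t^{2\ell}$ in $b_6$. If $\eta_0^2\neq h\psi_0$, we are done after replacing $t$ by $t^2$ if necessary. Otherwise $\eta_0\neq0$, so $\ell$ is an integer. As $h$ is reduced, $\eta_0=h\alpha$ and $\psi_0=h\alpha^2$ for a section $\alpha$ of $\LL^2$. The shift $x\mapsto x-t^\ell\alpha$ cancels both leading coefficients and increases $\ell$. The process stops, because $2\ell\leq\operatorname{ord}_t\Delta$.
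\end{proof}

\subsection{The two components of the central fiber}\label{sec.CDW}
Following \cite{CDW}, we blow up the ideal $(x,y,t^\ell)$ in $\cW$. This does not change the family over $t\neq0$. One chart of the result is $\cU$. The other, with $y=xu$, is
\[
u^2=x+b_2+2\eta w+\psi w^2,\qquad xw=t^\ell .
\]
The central fiber is the disjoint union of $U_0=\cU|_{t=0}$ and a $\mathbb{P}^1$-bundle $Z_1$. The bundle $Z_1$ is the locus $w=0$, completed by the zero section. The variety $U_0$ is the affine part of the conic bundle of $G$, and its closure meets $Z_1$ along the bisection $X=\{x=w=t=0\}$.

The family is smooth over $T$ along $Z_1\setminus X$. Since $X$ is smooth, near $X$ the family is the product of $xw=t^\ell$ with a manifold. The standard resolution of this $A_{\ell-1}$ singularity is semi-stable, which explains the terminology of Theorem \ref{thm.main}.

Let $\varepsilon$ be the pushforward of $\one_\cY$ to $\cW$. It equals $1$ at smooth points. Hence $\spz\varepsilon=1$ on $Z_1\setminus X$. On $X$ we have $\spz\varepsilon=0$, as the Milnor fiber has the homotopy type of a circle. The fibers of $Z_1\setminus X$ have Euler characteristic $\one_{\uO}$. Writing $\pi:U_0\to B$ for the projection, we conclude that
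\begin{equation}\label{twoparts}
\spz(\varphi_*\one_\cY)=\one_{\uO}+\pi_*\big(\spz\varepsilon|_{U_0}\big).
\end{equation}

\subsection{Removing the cubic term}
The term $t^\ell r^3$ in \eqref{U} prevents $\cU$ from being a family of conic bundles. We now absorb it by a change of coordinates. This change does not respect the projection to $B$. That is harmless, because it is the identity at $t=0$.

\begin{lemma}[Local model]\label{lem.local}
Every $p\in B$ has a neighborhood $V$ with the following property. For a small disk $\DD$, there is a conic bundle $\cZ=Z(\eta',\psi')$ over $V\times\DD$, with $h$ independent of $t$ and $(\eta',\psi')=(\eta,\psi)$ at $t=0$, such that:
\begin{enumerate}
\item A neighborhood of the singular locus of $\cU$ is isomorphic over $\DD$ to a neighborhood of that of $\cZ$, by a map which is the identity at $t=0$. Outside these neighborhoods, $\cU$ and $\cZ$ are smooth over $\DD$. Thus their crepant resolutions correspond to each other.
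\item Every crepant resolution of $\cZ$, over $\DD$ or over $\DD\setminus0$, has curves as fibers over the base $V\times\DD$.
\item If $e$ is the Euler function of the resolution corresponding to $\cY$, then
\[
\spz(\varphi_*\one_\cY)=\one_{\uO}+\spz(e)\quad\text{on }V.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose algebraic local coordinates $(s,z)=(s,z_1,\dots,z_{d-1})$ centered at $p$ such that $G$ does not vanish identically on the curve $z=0$. If $p\in\uO$, we take $s=h$. On that curve $G$ is a unit times a power of $s$, so it is standard. By Lemma \ref{lem.standard}, the surface $U_0\cap\{z=0\}$ has a crepant resolution. Its singularities over $p$ thus form a finite set $Q$ of Du Val points.

Let $F=v^2-hr^2-2\eta r-\psi$ be the equation of this surface, and put
\[
A=\bigoplus_{q\in Q}\mathcal{O}_q/(F,F_v,F_r,F_s).
\]
In $A$ we have $v=0$, and $s$ is nilpotent. If $h(p)\neq0$, the relation $F_r=0$ expresses $r$ as a function of $s$. If $s=h$, the relation $F_s=0$ reads $r^2+2\eta_sr+\psi_s=0$. In both cases $A$ is spanned by finitely many monomials $s^i$ and $s^ir$. Using these monomials, we form the unfolding
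\[
H=v^2-t^\ell r^3-b_2r^2-2\eta r-\psi-\sum_i(2\lambda_is^ir+\mu_is^i),
\]
with parameters $(z,t,\lambda,\mu)$.

We now use the reduction argument from the theory of versal unfoldings \cite{Martinet}. The module $\bigoplus_q\mathcal{O}_q/(H,H_v,H_r,H_s)$ is finite over the local ring of the parameters, and it reduces to $A$ modulo the maximal ideal. By Nakayama's lemma, it is generated by the $\partial_{\lambda_i}H$ and the $\partial_{\mu_i}H$. Expressing $\partial_tH$ in these generators gives, near each $q$, a vector field
\[
\partial_t+\sum_i(\alpha_i\partial_{\lambda_i}+\alpha_i'\partial_{\mu_i})+(\text{terms in }\partial_s,\partial_r,\partial_v)
\]
tangent to $H=0$. The coefficients $\alpha_i,\alpha_i'$ depend only on the parameters, and they are the same for all $q$.

Start from the fiber over $(z,t,0,0)$ and flow back to $t=0$. Near $Q$, this identifies it with the fiber over a point $(z,0,\lambda(z,t),\mu(z,t))$, where $\lambda$ and $\mu$ vanish at $t=0$. We set
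\[
\eta'=\eta|_{t=0}+\sum_i\lambda_i(z,t)s^i,\qquad \psi'=\psi|_{t=0}+\sum_i\mu_i(z,t)s^i .
\]
Then $\cU$ and $\cZ$ are isomorphic near $Q$. Both are smooth over $\DD$ at the other points of $U_0$ above $p$. The same holds near $X$ for $\cZ$, and near $Z_1$ for $\cU$ by section \ref{sec.CDW}. By properness, we obtain (1) after shrinking $V$ and $\DD$.

For (2), let $q'$ be a singular point of $\cU$ near $Q$, and put $n=\dim\cU$. Fixing $z$ and $t$ cuts out a surface through $q'$ by $n-2$ equations. Its singularities are Du Val, since it is a small deformation of a Du Val surface. We apply inversion of adjunction \cite{EM}: for a normal Cartier divisor $K$ through a point $q'$ of a normal local complete intersection $U$, the minimal log discrepancies satisfy $\operatorname{mld}_{q'}(U,K)=\operatorname{mld}_{q'}(K)$. In particular $\operatorname{mld}_{q'}(U)\geq\operatorname{mld}_{q'}(K)+1$. Using this $n-2$ times gives $\operatorname{mld}_{q'}(\cU)\geq n-1$.

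On the other hand, suppose that a crepant resolution has a fiber component of dimension $k$ over $q'$. Blowing up this component produces a divisor over $q'$ of log discrepancy $n-k$. Hence $k\leq1$. The singular locus of $\cZ$ is finite over $V\times\DD$, so (2) follows.

Finally, let $\varepsilon'$ be the analogue of $\varepsilon$ on $\cZ$. By (1), $\spz\varepsilon'=\spz\varepsilon$ on $U_0$. Specialization commutes with the proper map $\cZ\to V\times\DD$, and $\spz\one_X=\one_X$. Hence $\pi_*(\spz\varepsilon'|_{U_0})=\spz(e)$, and (3) follows from \eqref{twoparts}.
\end{proof}

The discriminant $\cG=\eta'^2-h\psi'$ of $\cZ$ is a deformation of $G$. It plays the role of the brane at finite coupling, and it is only defined locally.

\section{Tadpole matching for an arbitrary weak coupling limit}\label{sec.proof}

We measure the failure of \eqref{TM} by the constructible function
\[
\delta=2\spz(\varphi_*\one_\cY)-4\cdot\one_{\uO}-\rho_*(\beta_G-\one_P)
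\]
on $B$. Since $\beta_G=\sum m_k\nu_{k*}\one_{\overline{D}_k}$, equation \eqref{Verdier} gives
\begin{equation}\label{cdelta}
c_*(\delta)=2\varphi_*c(Y)-4\rho_*c(O)-\rho_*c^\infty(D).
\end{equation}

\subsection{A local formula for the mismatch}
Fix a local model as in Lemma \ref{lem.local}. Let $\cN$ be the normalization of the divisor of $\rho^*\cG$ in $\rho^{-1}(V)\times\DD$, each component being repeated according to its multiplicity. Let $\cN_0\subset\cN$ be the divisor of $t$. After shrinking $V$ and making a base change, we may assume that $\cN_0$ is reduced.

The points $n\in\cN_0$ over a point $x\in X$ correspond to the irreducible factors $g_n$ of $\rho^*\cG$ at $(x,0)$. We attach two invariants to each of them:
\begin{itemize}
\item the Milnor fiber $F_n$ of the function $t$ on $\cN$ at $n$;
\item the number $k_n\geq1$ of branches of $g_n|_{t=0}$, counted with multiplicity.
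\end{itemize}
The space $F_n$ is connected. Indeed, the germ $(\cN,n)$ is irreducible, so the monodromy is transitive on the components of $F_n$. A smooth point of the reduced divisor $\cN_0$ provides a section of the Milnor fibration, so the monodromy also fixes a component.

We have $\beta_G(x)=\sum_nk_n$. Since $\beta_\cG$ is the pushforward of $\one_\cN$, we also have $\spz(\beta_\cG)(x)=\sum_n\chi(F_n)$. Let $\gamma$ be the function of Lemma \ref{lem.count} for the resolution of $\cZ$ over $t\neq0$. Lemma \ref{lem.local} now gives, for $p\in V\setminus\rho(P)$,
\begin{equation}\label{local}
-\delta(p)=\sum_{n\text{ over }p}\big(k_n-\chi(F_n)\big)+\spz(\gamma)(p).
\end{equation}
The first term records branches that merge when $t\neq0$. The second includes the violations of the parity rule.

\subsection{The sign in codimension two}

\begin{proof}[Proof of Theorem \ref{thm.ineq}]
The closure of the support of $\gamma$ has codimension at least two in $V\times\DD$, and none of its components lies in $t=0$. So $\spz\gamma$ vanishes outside a subset of codimension two in $V$. At a general point $n$ of $\cN_0$, the function $t$ is a submersion and $\cN_0$ maps isomorphically onto a branch of $D$. There $k_n=\chi(F_n)=1$. By \eqref{local}, $\delta$ vanishes outside codimension two.

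Let $p$ be a general point of a subvariety $\Sigma$ of codimension two. In a Whitney stratification adapted to our data and to $t=0$, the point $p$ lies in an open stratum of $\Sigma$. By local triviality along this stratum, the Milnor fibers can be computed over a two-dimensional disk transverse to $\Sigma$.

Over this disk, $F_n$ becomes a connected complex curve without compact components. Hence $\chi(F_n)\leq1\leq k_n$. The support of $\gamma$ meets the nearby fiber in finitely many points, and $\spz(\gamma)(p)$ is the sum of the values of $\gamma$ at these points. This sum is nonnegative by Lemma \ref{lem.count}. Every term on the right of \eqref{local} is therefore nonnegative, and
\begin{equation}\label{equality}
\delta(p)=0\quad\Longrightarrow\quad k_n=1\text{ for all $n$ over $p$},\quad\text{and}\quad\spz(\gamma)(p)=0 .
\end{equation}
Define $R=\sum_\Sigma m_\Sigma\Sigma$, where $m_\Sigma\geq0$ is the general value of $-\delta$ on $\Sigma$. The leading term of $c_*(\delta)$ is $-[R]$, and the theorem follows from \eqref{cdelta}.
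\end{proof}

\subsection{From codimension two to all codimensions}
We first establish a purity statement: branes that do not merge in codimension two do not merge anywhere.

\begin{lemma}[No recombination]\label{lem.purity}
If $D$ is tame and $R=0$, then $k_n=1$ for every $n\in\cN_0$.
\end{lemma}

\begin{proof}
By \eqref{equality}, $k_n=1$ outside a closed analytic subset $E\subset\cN_0$ of dimension at most $d-3$. At a point outside $E$, the space $\cN_0$ is locally irreducible and maps bimeromorphically onto a branch of $D$. If $d=2$, then $E$ is empty and we are done.

Let $n\in\cN_0$ be arbitrary. We use Grothendieck's connectedness theorem \cite[Exp.~XIII, Th.~2.1]{SGA2}: a principal divisor in an irreducible germ of dimension $d$ cannot be disconnected by removing a closed subset of dimension less than $d-2$. If $(\cN_0,n)$ were reducible, two of its components would meet in dimension $d-2$, hence at a point outside $E$. This is impossible, so $(\cN_0,n)$ is irreducible.

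Its normalization is then a finite cover of the normalization of one branch of $D$. This cover is a local isomorphism away from $E$, that is, outside codimension two. Since $D$ is tame, the normalized branch is a smooth germ, and it stays simply connected when a subset of codimension two is removed. So the cover has degree one. As $\cN_0$ is reduced, $g_n|_{t=0}$ is a reduced equation of this branch.
\end{proof}

\begin{lemma}[The factorization extends]\label{lem.factor}
If $D$ is tame and $R=0$, then near each $(p,0)$ we have, up to a unit,
\[
\cG=\cG_w\,N(f_1)\cdots N(f_k).
\]
Here each $f_i|_{t=0}$ defines a smooth divisor of $X$. The factor $\cG_w$ is either $1$, or of the form $\eta_w^2-h\psi_w$ with $h,\eta_w,\psi_w,t$ part of a coordinate system centered at $(p,0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.purity}, each irreducible factor of $\rho^*\cG$ restricts at $t=0$ to an equation of a single branch of $D$. If $p\notin\uO$, these branches are smooth. We take for $f_i$ the factors on one sheet of $X$, extended by $1$ on the other sheet.

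Suppose that $p\in\uO$. The involution $\sigma$ permutes the factors up to units. Two factors that are exchanged combine into a norm. A factor $g$ whose divisor is invariant can be chosen with $\sigma^*g=\pm g$. There are three cases.

\emph{The factor is odd.} Then $g$ is $\xi$ up to a unit. Its exponent is even, because $\rho^*\cG$ is a function of $\xi^2$. We have $\xi^2=-N(\xi)$.

\emph{The factor is invariant and smooth at $t=0$.} Then $g$ is a function on $V\times\DD$, and $dg,dh,dt$ are independent. At the points of $g=h=0$, the hypersurface $g=0$ has an irreducible preimage in the double cover. If the exponent of $g$ were odd, Lemma \ref{lem.count} would give $\gamma>0$ at all these points with $t\neq0$. Then $\spz\gamma$ would be positive at a general point of the codimension two subset $g|_{t=0}=h=0$ of $V$. This contradicts \eqref{equality}. So the exponent is even, and $g^2=N(g)$.

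\emph{The factor restricts to a Whitney equation $\eta_0^2-h\psi_0$.} There is at most one such factor, so its divisor is invariant, and $g$ is a function on $V\times\DD$. Pick a nearby point $p'$ with $h=\eta_0=0$ and $\psi_0\neq0$. There the umbrella has two smooth branches, exchanged by $\sigma$. By Lemma \ref{lem.purity} at $p'$, the function $g$ splits there into two factors exchanged by $\sigma$. Hence the restriction of $g$ to $\uO\times\DD$ is a square near $(p',0)$.

Now consider an irreducible factor of this restriction at $(p,0)$. Its zero set meets $t=0$ in a nonempty hypersurface of $\uO$ contained in the smooth hypersurface $\eta_0=0$. So it passes through $(p',0)$, and the exponent of the factor is even. Thus $g|_{\uO\times\DD}$ is a square near $(p,0)$. Choose its square root equal to $\eta_0$ at $t=0$, and extend it to a function $\eta_w$ on $V\times\DD$ with $\eta_w|_{t=0}=\eta_0$. Then $\psi_w=(\eta_w^2-g)/h$ is holomorphic and restricts to $\psi_0$ at $t=0$. We take $\cG_w=g$.
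\end{proof}

We are now ready for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Statement (3) says that $\delta=0$, so it implies (1) by \eqref{cdelta}. If (1) holds, then $[R]=0$. An effective cycle on a projective variety whose class vanishes is zero, so (2) follows.

Assume (2). Setting $t=0$ in Lemma \ref{lem.factor} shows that $D$ is standard. Apply Lemma \ref{lem.standard} on $M=V\times\DD$ to the factorization of $\cG$. The conic bundle of $\cG_w$ is smooth over $\DD$, and so is each center $\{f_i=0\}$. We obtain a crepant resolution of $\cZ$ that is smooth over $\DD$. By Lemma \ref{lem.local}(1), it gives one of $\cU$. This proves (4).

Assume (4). By Lemma \ref{lem.local}, locally and after a base change $\cZ$ has a crepant resolution that is smooth over $\DD$, and whose fibers over $V\times\DD$ are curves. Let $\tilde e$ be its Euler function. By Lemma \ref{lem.count}, $\tilde e=e$ for $t\neq0$. Smoothness over $\DD$ gives $\spz(\tilde e)=\tilde e|_{t=0}$. The central fiber is a crepant resolution of the conic bundle of $G$, and $G$ is standard. Lemmas \ref{lem.standard} and \ref{lem.count} therefore give
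\[
2\spz(e)=2\cdot\one_{\uO}+\rho_*(\beta_G-\one_P).
\]
With Lemma \ref{lem.local}(3), this says that $\delta=0$.
\end{proof}

\section{Weak coupling limits of a Q$_7(\LL,\sS)$ model}\label{sec.Q7}

We put $L=c_1(\LL)$ and $S=c_1(\sS)$. Up to constant rescalings of its coefficients, the model of \cite{EKY} is the cubic
\[
yx^2+2bxz^2=c_0y^3+2c_1y^2z+c_2yz^2+2c_3z^3
\]
in $\mathbb{P}[\LL\oplus\sS\oplus\mathscr{O}_B]$. The coefficients have the following classes.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$c_0$ & $c_1$ & $c_2$ & $c_3$ & $b$\\
\hline
$2L-2S$ & $2L-S$ & $2L$ & $2L+S$ & $L+S$\\
\hline
\end{tabular}
\end{center}
We assume that these five line bundles are globally generated and that the coefficients are general, so that the total space $Y$ is smooth.

The section $y=z=0$ lies in the smooth locus of every fiber, so it defines a birational morphism from $Y$ to its Weierstrass model. This morphism is crepant, as both canonical classes are pulled back from $K_B+L$. In the chart $z=1$, the Weierstrass coordinates are
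\[
\mathsf{x}=x^2-c_0y^2-2c_1y-c_2,\qquad \mathsf{y}=x\,\mathsf{x}+2b(c_0y+c_1).
\]
They satisfy \eqref{W} with
\[
b_2=c_2,\qquad b_4=2(c_1c_3-c_0b^2),\qquad b_6=4(c_0c_3^2+c_1^2b^2-c_0c_2b^2).
\]
It follows that
\begin{equation}\label{b8}
\tfrac14(b_4^2-b_2b_6)=(c_3^2-c_2b^2)(c_1^2-c_2c_0)-2c_0c_1c_3b^2+c_0^2b^4 .
\end{equation}

\subsection{Choice of a weak coupling limit}
A \emph{monomial limit} is a substitution $b\mapsto t^{j}b$, $c_i\mapsto t^{j_i}c_i$, with $j_2=0$ and
\[
\ell=\min(j_3,j)+\min(j_1,j_0/2)>0 .
\]
The inequality says that the term in $c_2$ is a vertex of the $t$-adic Newton polygon of the quartic
\[
(xy+b)^2=c_0y^4+2c_1y^3+c_2y^2+2c_3y+b^2 .
\]
After a base change, $\ell$ is an integer. Then $b_4$ and $b_6$ have orders at least $\ell$ and $2\ell$, while the last two terms of \eqref{b8} have order at least $3\ell$. So $h=c_2$ and $G=4G^+G^-$, where $G^+$ and $G^-$ are the leading forms in $t$ of $c_3^2-hb^2$ and $c_1^2-hc_0$. Each has three possible values, listed in table \ref{tab}. By Bertini's theorem, all nine resulting branes are tame.

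\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
Exponents & $G^+$ & Branes & $R^+$\\
\hline
$j_3=j$ & $c_3^2-hb^2$ & a brane-image-brane pair & $0$\\
$j_3<j$ & $c_3^2$ & an $Sp(1)$ stack & $0$\\
$j_3>j$ & $hb^2$ & a pair on $O$ and an $Sp(1)$ stack & $8L(L+S)$\\
\hline\hline
Exponents & $G^-$ & Branes & $R^-$\\
\hline
$2j_1=j_0$ & $c_1^2-hc_0$ & a Whitney brane & $0$\\
$2j_1<j_0$ & $c_1^2$ & an $Sp(1)$ stack & $4(2L-S)(L-S)$\\
$2j_1>j_0$ & $hc_0$ & a pair on $O$ and an invariant brane & $12L(L-S)$\\
\hline
\end{tabular}
\end{center}
\caption{Monomial limits of the Q$_7(\LL,\sS)$ model. A limit is a choice of one row in each half. The forms $G^\pm$ are given up to sign.}\label{tab}
\end{table}

\subsection{Topological tadpole matching}

\begin{theorem}[Tadpole matching for Q$_7(\LL,\sS)$ models]\label{thm.Q7}
The recombination cycle of a monomial limit has class $R^++R^-$, as given in table \ref{tab}. The condition \eqref{TM} holds if and only if $R^+=R^-=0$. If $\LL$ and $\LL\otimes\sS^{\pm1}$ are ample, this leaves exactly two of the nine limits: a Whitney brane together with either an $Sp(1)$ stack or a brane-image-brane pair.
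\end{theorem}

\begin{proof}
We omit the common factor $c(B)$ and expand up to codimension two. The pushforward formula of \cite{EKY} gives
\[
2\varphi_*c(Y)=24L-72L^2+12LS-12S^2+\cdots.
\]
By adjunction, a smooth divisor of $X$ of class $\rho^*A$ contributes
\[
\frac{2A(1+L)}{(1+A)(1+2L)}=2A-2A(A+L)+\cdots.
\]
The orientifold plane is the case $A=L$. With $E=2L-S$, the Whitney brane $c_1^2-hc_0$ contributes \cite{AE1,EKY}
\[
\frac{4E}{(1+2L)(1+2E-2L)}=4E-8E^2+\cdots.
\]
In each of the nine cases the terms of codimension one cancel. So the factor $c(B)$ does not affect the difference in codimension two.

Take the first or second row for $G^+$, and the first row for $G^-$. The codimension two part of the type IIB side is
\[
-16L^2-4(2L+S)(3L+S)-8(2L-S)^2=-72L^2+12LS-12S^2 .
\]
Hence $[R]=0$ in these two cases. Changing a row changes the type IIB side by the following amounts:
\begin{align*}
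hb^2:&\quad -8L^2-4(L+S)(2L+S)+4(2L+S)(3L+S)=8L(L+S),\\
c_1^2:&\quad -4E(E+L)+8E^2=4(2L-S)(L-S),\\
hc_0:&\quad -8L^2-2(2E-2L)(2E-L)+8E^2=12L(L-S).
\end{align*}
These are the classes of the effective cycles $4[h=b=0]$, $2[c_1=c_0=0]$ and $3[h=c_0=0]$. So $R^++R^-$ vanishes only if both terms do. The three classes are nonzero under the ampleness assumption. Theorem \ref{thm.main} completes the proof.
\end{proof}

The limit with the $Sp(1)$ stack is that of \cite{EKY}. Limits of rank one models with a brane-image-brane pair have been studied in the physics literature \cite{BCV,MV}, and we do not claim that spectrum as new. Theorem \ref{thm.main} also applies to limits that are not monomial. Any limit of smooth Q$_7(\LL,\sS)$ fibrations with a tame brane satisfies \eqref{TM} if and only if the codimension two part of $\rho_*c^\infty(D)/c(B)$ equals $-56L^2+12LS-12S^2$.

\section{Conclusion and discussion}\label{sec.concl}

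We have shown that tadpole matching is governed by an effective cycle of codimension two in the base. For elliptic threefolds, this gives a universal inequality between the Euler characteristic of the fibration and those of the orientifold plane and the branes. For tame branes in any dimension, the vanishing of the cycle forces each local branch of the brane to deform separately at finite coupling. The degeneration is then locally semi-stable, and the full relation between Chern classes follows. In particular, for a Calabi--Yau fourfold, a computation in codimension two is enough to prove that the curvature contributions to the D3 charge agree in F-theory and in type IIB.

Some questions are not addressed here. The orientifold plane was assumed smooth, which excludes the conifold points met in the usual limits of $SU(n)$ Tate models over a threefold. Theorem \ref{thm.main} concerns the total Chern class, and we do not rule out that the Euler characteristics of a fourfold match by accident when $R\neq0$. Finally, when $R\neq0$ one expects from \cite{CDE} that fluxes on the branes make up the difference. It would be interesting to construct these fluxes from the recombination cycle.

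\begin{thebibliography}{99}

\bibitem{AE1} P.~Aluffi and M.~Esole, ``Chern class identities from tadpole matching in type IIB and F-theory,'' JHEP {\bf 0903}, 032 (2009) [arXiv:0710.2544].

\bibitem{AE2} P.~Aluffi and M.~Esole, ``New orientifold weak coupling limits in F-theory,'' JHEP {\bf 1002}, 020 (2010) [arXiv:0908.1572].

\bibitem{BCV} A.~P.~Braun, A.~Collinucci and R.~Valandro, ``The fate of U(1)'s at strong coupling in F-theory,'' JHEP {\bf 1407}, 028 (2014) [arXiv:1402.4054].

\bibitem{CCVG} S.~L.~Cacciatori, A.~Cattaneo and B.~van Geemen, ``A new CY elliptic fibration and tadpole cancellation,'' JHEP {\bf 1110}, 031 (2011) [arXiv:1107.3589].

\bibitem{CDW} A.~Clingher, R.~Donagi and M.~Wijnholt, ``The Sen limit,'' arXiv:1212.4505.

\bibitem{CDE} A.~Collinucci, F.~Denef and M.~Esole, ``D-brane deconstructions in IIB orientifolds,'' JHEP {\bf 0902}, 005 (2009) [arXiv:0805.1573].

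\bibitem{DKW} R.~Donagi, S.~Katz and M.~Wijnholt, ``Weak coupling, degeneration and log Calabi--Yau spaces,'' arXiv:1212.0553.

\bibitem{EM} L.~Ein and M.~Musta\c{t}\u{a}, ``Inversion of adjunction for local complete intersection varieties,'' Amer.\ J.\ Math.\ {\bf 126} (2004), 1355--1365.

\bibitem{EFY} M.~Esole, J.~Fullwood and S.-T.~Yau, ``D5 elliptic fibrations: non-Kodaira fibers and new orientifold limits of F-theory,'' arXiv:1110.6177.

\bibitem{EKY} M.~Esole, M.~J.~Kang and S.-T.~Yau, ``A new model for elliptic fibrations with a rank one Mordell--Weil group: I. Singular fibers and semi-stable degenerations,'' arXiv:1410.0003.

\bibitem{Fullwood} J.~Fullwood, ``On tadpole relations via Verdier specialization,'' arXiv:1511.03752.

\bibitem{FW1} J.~Fullwood and D.~Wang, ``On a relative form of Verdier specialization,'' arXiv:1603.04566.

\bibitem{FW2} J.~Fullwood and D.~Wang, ``Orientifold limits of singular F-theory vacua,'' arXiv:1903.02692.

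\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{Katz} S.~Katz, ``Small resolutions of Gorenstein threefold singularities,'' Contemp.\ Math.\ {\bf 116} (1991), 61--70.

\bibitem{Kodaira} K.~Kodaira, ``On compact analytic surfaces II, III,'' Ann.\ of Math.\ {\bf 77} (1963), 563--626; {\bf 78} (1963), 1--40.

\bibitem{KMW} S.~Krause, C.~Mayrhofer and T.~Weigand, ``Gauge fluxes in F-theory and type IIB orientifolds,'' arXiv:1202.3138.

\bibitem{MacPherson} R.~MacPherson, ``Chern classes for singular algebraic varieties,'' Ann.\ of Math.\ {\bf 100} (1974), 423--432.

\bibitem{Martinet} J.~Martinet, \emph{Singularities of Smooth Functions and Maps}, London Math.\ Soc.\ Lecture Note Series 58, Cambridge University Press, 1982.

\bibitem{MV} D.~K.~Mayorga Pe\~na and R.~Valandro, ``Weak coupling limit of F-theory models with MSSM spectrum and massless U(1)'s,'' arXiv:1708.09452.

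\bibitem{Sen} A.~Sen, ``Orientifold limit of F-theory vacua,'' Phys.\ Rev.\ {\bf D55}, 7345--7349 (1997) [hep-th/9702165].

\bibitem{Teissier} B.~Teissier, ``R\'esolution simultan\'ee I,'' in \emph{S\'eminaire sur les singularit\'es des surfaces}, Lecture Notes in Math.\ 777, Springer, 1980.

\bibitem{Verdier} J.-L.~Verdier, ``Sp\'ecialisation des classes de Chern,'' Ast\'erisque {\bf 82--83} (1981), 149--159.

\end{thebibliography}
\end{document}
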